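\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of geometric ergodicity \\ for Bayesian shrinkage
models with random effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear mixed model with a normal-gamma prior on the regression
coefficients has a posterior that can be explored with a hybrid scan
Gibbs sampler. \citet{AH} proved that this sampler is geometrically
ergodic, under a rank condition on the random effects design and lower
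bounds on the prior shape parameters, by a long drift analysis. We give
a short proof that needs none of these conditions and uses no drift
function. On the logarithmic scale, and below a cutoff for the error
precision, the posterior density of the scale parameters is within a
constant factor of a log-concave function. It therefore satisfies a
Poincar\'e inequality, which the Cauchy--Schwarz inequality turns into a
spectral gap for the sampler. An elementary density bound then gives
geometric convergence from every starting point.
\end{abstract}

\section{Introduction}

Consider a response vector $Y\in\R^n$ that follows the linear mixed
model
\[
Y = X\beta + \sum_{i=1}^m Z_iu_i + e \;.
\]
The matrices $X$ and $Z=(Z_1\,\cdots\,Z_m)$ are known, $\beta\in\R^p$
holds the regression coefficients, $u_i\in\R^{q_i}$ is the $i$th random
effect, and $e$ is normal noise. Put $q=q_1+\dots+q_m$, stack the $u_i$
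into $u\in\R^q$, and write $\theta=(\beta^T\;u^T)^T$ and $W=[X\;Z]$.

When $p$ is large, one wants a prior that favors nearly sparse values of
$\beta$. For this purpose \citet{AH} adopted the normal-gamma prior of
\citet{GB}, arriving at the hierarchy
\begin{equation}\label{eq:model}
Y|\theta,\lambda,\tau \sim \mathrm{N}_n(W\theta,\lambda_0^{-1}I_n)\;,
\qquad
\theta|\lambda,\tau \sim
\mathrm{N}_{p+q}\big(0,\;\lambda_0^{-1}D_\tau\oplus\Lambda^{-1}\big)\;.
\end{equation}
Here $D_\tau=\mathrm{diag}(\tau_1,\dots,\tau_p)$ and
$\Lambda=\oplus_{i=1}^m\lambda_iI_{q_i}$. The scale parameters have
independent priors, $\lambda_i\sim\mathrm{Gamma}(a_i,b_i)$ for
$i=0,\dots,m$ and $\tau_j\sim\mathrm{Gamma}(c,d)$ for $j=1,\dots,p$, with
positive shapes and rates.

Given data $y$, let $\Pi$ be the posterior distribution of
$(\theta,\lambda)$, and let $\pi_1$, $\pi_2$ and $\pi_3$ be the full
conditional densities of $\theta$, $\lambda$ and $\tau$. For a fixed
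$r\in(0,1)$, the hybrid sampler is the following Markov chain, which has
$\Pi$ as its invariant distribution.

\medskip\hrule\medskip
\noindent One move of the hybrid sampler from $(\theta,\lambda)$:
\begin{enumerate}
\item Generate $\tau$ from $\pi_3(\cdot|\theta,\lambda)$.
\item With probability $r$, replace $\theta$ by a draw from
$\pi_1(\cdot|\lambda,\tau)$. With probability $1-r$, replace $\lambda$ by
a draw from $\pi_2(\cdot|\theta,\tau)$ instead.
\end{enumerate}
\hrule\medskip

Its state space $\X$ consists of the pairs
$(\theta,\lambda)\in\R^{p+q}\times(0,\infty)^{m+1}$ in which no $\beta_j$
is zero. Let $P$ be its Markov transition function. The main theorem of
\citet[Proposition~1]{AH} says that the chain is geometrically ergodic
for all $r$, provided that $Z$ has full column rank, that
$a_1,\dots,a_m>1$, and that $2a_0>\mathrm{rank}(X)-n+(2c+1)p+2$. We prove
the same conclusion without these three hypotheses.

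\begin{proposition}\label{prop:main}
For any $X$, $Z$ and $y$, any positive hyperparameters, and any
$r\in(0,1)$, the hybrid chain is geometrically ergodic. That is, there
are $\gamma<1$ and $M:\X\to(0,\infty)$ such that
\[
\|P^k(x,\cdot)-\Pi\|_{\TV}\le M(x)\,\gamma^k
\qquad\text{for all $x\in\X$ and $k\ge1$.}
\]
\end{proposition}

The condition on $a_0$ that has been removed can be severe: it reads
$a_0>151$ when $n=\mathrm{rank}(X)=100$, $p=200$ and $c=1/4$. Like the
original theorem, Proposition~\ref{prop:main} is qualitative, and we make
no claim about how $\gamma$ behaves as $n$ and $p$ grow.

The original proof tunes the weights of a nine-term drift function. It
rests on eleven lemmas about matrices and Bessel functions, some of which
draw on \citet{PK}, and on a separate theorem for passing from one $r$ to
all $r$. \citet{BHJK}, who develop hybrid scans in general, restate the
result with the same hypotheses, and we know of no other proof of it.
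Recent work on related mixed models also proceeds by drift conditions
\citep{DH}. The argument below has no drift or minorization condition,
never uses the form of $\pi_3$, and treats all $r$ together. Its one
substantial outside ingredient is the fact that log-concave distributions
satisfy a Poincar\'e inequality \citep{Bob}.

The general strategy has precedents. Closest is \citet{LZ}, who analyze
two-block samplers through an isoperimetric inequality for one marginal
and a continuity estimate for one conditional. They treat the Bayesian
lasso by transforming its posterior to a log-concave form. For Gaussian
channels, \citet{KO} bound maximal correlation in terms of a Poincar\'e
constant. We also use the view of Gibbs updates as projections
\citep{LWK}, the bounded perturbation argument of \citet{HS}, and the
covariance inequality behind the Cram\'er--Rao bound. What we add is the
observation that, in model \eqref{eq:model}, approximate log-concavity
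and bounded Fisher information hold together in the coordinates
$(\log\lambda,\log\tau)$, even for the values of $c$ at which the prior
on $\beta$ has a pole.

Section~\ref{sec:sampler} records what we need about the conditional
distributions. Section~\ref{sec:proof} derives
Proposition~\ref{prop:main} from three lemmas, whose proofs are in the
Appendix.

\section{The Hybrid Sampler}\label{sec:sampler}

Write $|\cdot|$ for the Euclidean norm, and set $N=p+q$,
$s_0=a_0+(n+p)/2$, and $s_i=a_i+q_i/2$ for $i\ge1$. The posterior density
is
\begin{equation}\label{eq:post}
\pi(\theta,\lambda,\tau)\;\propto\; e^{-Q/2}
\prod_{i=0}^m\lambda_i^{s_i-1}e^{-b_i\lambda_i}
\prod_{j=1}^p\tau_j^{c-3/2}e^{-d\tau_j}\;,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=\lambda_0|y-W\theta|^2+\sum_{j=1}^p\frac{\lambda_0\beta_j^2}{\tau_j}
+\sum_{i=1}^m\lambda_i|u_i|^2\;.
\end{equation}
It is proper because the likelihood is at most $\lambda_0^{n/2}$, which
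has a finite prior mean. Marginal and conditional densities are defined
pointwise, by integrating \eqref{eq:post} and taking ratios. Expectations
and the $L^2$ norm $\|\cdot\|$ refer to \eqref{eq:post}. The letter $C$
stands for a finite constant that depends only on the data and the
hyperparameters and may change from one use to the next.

As a function of $\theta$, $Q$ is quadratic with matrix
$\Omega=\lambda_0W^TW+\Delta$, where
$\Delta=\lambda_0D_\tau^{-1}\oplus\Lambda$ is diagonal. Let
$Q_{\min}=\min_\theta Q$. Completing the square, and comparing the
minimum with the value at $\theta=0$, gives
\begin{equation}\label{eq:normal}
\pi_1(\theta|\lambda,\tau)=(2\pi)^{-N/2}(\det\Omega)^{1/2}
e^{-(Q-Q_{\min})/2}\;,\qquad 0\le Q_{\min}\le\lambda_0|y|^2\;.
\end{equation}
In particular, $Q-Q_{\min}$ is $\chi^2_N$ given $(\lambda,\tau)$.

Given $(\theta,\tau)$, the $\lambda_i$ are independent
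$\mathrm{Gamma}(s_i,B_i)$ variables, where
\[
B_0=b_0+\frac12|y-W\theta|^2+\frac12\sum_{j=1}^p\frac{\beta_j^2}{\tau_j}\;,
\qquad B_i=b_i+\frac12|u_i|^2\quad(i\ge1)\;.
\]
Since $B_i\ge b_i$, all posterior moments of $|\lambda|$ are finite.
Also, by Markov's inequality, the event $G=\{\lambda_0\le2s_0/b_0\}$
satisfies
\begin{equation}\label{eq:half}
\Pr(G|\theta,\tau)\ge 1/2\qquad\text{for all }(\theta,\tau)\;.
\end{equation}
Finally, \eqref{eq:post} is integrable in $\tau$ when no $\beta_j$ is
zero, so $\pi_3$ is defined throughout $\X$.

Let $\Ex_1=\Ex[\,\cdot\,|\lambda,\tau]$ and
$\Ex_2=\Ex[\,\cdot\,|\theta,\tau]$, which are orthogonal projections in
$L^2$. The transition function is
\[
P=rP_1+(1-r)P_2\;,\qquad\text{where}\quad
P_if=\Ex\big[\Ex_if\,\big|\,\theta,\lambda\big]\;.
\]
For $f,f'\in L^2(\Pi)$ we have
$\langle f',P_if\rangle=\langle\Ex_if',\Ex_if\rangle$. Hence $P$ is
self-adjoint and positive semidefinite on $L^2(\Pi)$, and
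\begin{equation}\label{eq:dirichlet}
\|f\|^2-\langle f,Pf\rangle=r\|f-\Ex_1f\|^2+(1-r)\|f-\Ex_2f\|^2\;.
\end{equation}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We first show that the right side of \eqref{eq:dirichlet} controls
$\Var(f)$, so that $P$ has a spectral gap. A gap alone yields convergence
from almost every starting point. To reach every point, we show that the
chain has a square integrable density as soon as both $\theta$ and
$\lambda$ have been updated.

\subsection{A bound on $\Var(f)$}

Let $\omega=(\log\lambda_0,\dots,\log\lambda_m,\log\tau_1,\dots,\log\tau_p)$,
and let $\nabla$ be the gradient with respect to $\omega$. The first
lemma is a Poincar\'e inequality on $G$. The second says that two
successive conditional expectations produce a function with a small
gradient there.

\begin{lemma}\label{lem:poincare}
For every bounded $C^1$ function $h$ of $\omega$, there is a number
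$\kappa$ such that
\[
\Ex\big[(h-\kappa)^2I_G\big]\le C\,\Ex\big[|\nabla h|^2I_G\big]\;.
\]
\end{lemma}

\begin{lemma}\label{lem:gradient}
Let $f$ be a bounded measurable function of $(\theta,\lambda)$, and put
$g=\Ex_2f$ and $h=\Ex_1g$. Then $h$ is a bounded $C^1$ function of
$\omega$, and
\[
\Ex\big[|\nabla h|^2I_G\big]\le C\big(\|f-g\|^2+\|g-h\|^2\big)\;.
\]
\end{lemma}

Take $f$, $g$ and $h$ as in Lemma~\ref{lem:gradient}, and let
$\varepsilon=\|f-\Ex_1f\|+\|f-\Ex_2f\|$. Then $\|f-g\|\le\varepsilon$.
Because $h$ is the function of $(\lambda,\tau)$ closest to $g$, we also
have $\|g-h\|\le\|g-\Ex_1f\|\le\varepsilon$. The two lemmas now give
$\|(h-\kappa)I_G\|\le C\varepsilon$ for some $\kappa$, and hence
$\|(g-\kappa)I_G\|\le C\varepsilon$. But $g$ depends only on
$(\theta,\tau)$, so \eqref{eq:half} lets us remove the indicator:
\[
\|g-\kappa\|^2\le2\,\Ex\big[(g-\kappa)^2\Pr(G|\theta,\tau)\big]
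=2\,\|(g-\kappa)I_G\|^2\le C\varepsilon^2\;.
\]
Thus $\|f-\kappa\|\le C\varepsilon$, which implies
\begin{equation}\label{eq:var}
\Var(f)\le C\big(\|f-\Ex_1f\|^2+\|f-\Ex_2f\|^2\big)\;.
\end{equation}
Bounded functions are dense, so \eqref{eq:var} holds on all of
$L^2(\Pi)$.

By \eqref{eq:dirichlet} and \eqref{eq:var}, there is a $\rho<1$ such that
$0\le\langle f,Pf\rangle\le\rho\|f\|^2$ whenever $f$ has mean zero. So
the self-adjoint operator $P$ has norm at most $\rho$ on such functions.
If a distribution $\mu$ has density $\psi\in L^2(\Pi)$ with respect to
$\Pi$, then $\mu P^k$ has density $P^k\psi$, and therefore
\begin{equation}\label{eq:gap}
\|\mu P^k-\Pi\|_{\TV}\le\|P^k(\psi-1)\|\le\rho^k\|\psi\|\;,
\qquad k\ge0\;.
\end{equation}

\subsection{A bound on the density after both updates}

Fix a starting point $x=(\theta^*,\lambda^*)\in\X$, and let $C_x$ denote
a constant like $C$ that may also depend on $x$.

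\begin{lemma}\label{lem:density}
For all $\theta$, $\lambda$ and $\tau$,
\[
\pi_1(\theta^*|\lambda,\tau)\le C_x(1+|\lambda|)^{N/2}
\qquad\text{and}\qquad
\pi_2(\lambda^*|\theta,\tau)\le C_x\;.
\]
\end{lemma}

Taking expectations shows that the marginal densities $\pi(\theta^*)$ and
$\pi(\lambda^*)$, which are positive, are also finite. Let $\mu_1$ and
$\mu_2$ be the posterior distributions of $(\theta,\lambda)$ given
$\lambda=\lambda^*$ and given $\theta=\theta^*$, respectively. Each
$\mu_i$ is invariant for $P_i$. By Bayes' rule,
\[
\pi_3(\tau|\theta^*,\lambda^*)
=\frac{\pi_1(\theta^*|\lambda^*,\tau)}{\pi(\theta^*|\lambda^*)}\,
\pi(\tau|\lambda^*)
=\frac{\pi_2(\lambda^*|\theta^*,\tau)}{\pi(\lambda^*|\theta^*)}\,
\pi(\tau|\theta^*)\;,
\]
and Lemma~\ref{lem:density} bounds both fractions uniformly in $\tau$.
It follows that $\delta_xP_i\le C_x\mu_i$. By invariance, the same
constant gives
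\begin{equation}\label{eq:dom}
\delta_xP_i^{\,l}\le C_x\,\mu_i\qquad\text{for $i=1,2$ and all $l\ge1$.}
\end{equation}

Now start from $\mu_2$ and apply $P_1$. Once $\tau$ has been drawn, the
pair $(\lambda,\tau)$ has density
\[
\pi(\lambda,\tau|\theta^*)
=\pi(\lambda,\tau)\,\pi_1(\theta^*|\lambda,\tau)/\pi(\theta^*)
\le C_x(1+|\lambda|)^{N/2}\,\pi(\lambda,\tau)\;.
\]
Drawing $\theta$ and discarding $\tau$, we see that $\mu_2P_1$ has
density at most $C_x(1+|\lambda|)^{N/2}$ with respect to $\Pi$. In the
same way, $\pi(\theta,\tau|\lambda^*)\le C_x\pi(\theta,\tau)$ shows that
$\mu_1P_2\le C_x\Pi$. Since $|\lambda|$ has all moments, \eqref{eq:dom}
yields the bound we need:
\begin{equation}\label{eq:warm}
\text{for all $l\ge1$, the $\Pi$-densities of $\delta_xP_1^{\,l}P_2$ and
$\delta_xP_2^{\,l}P_1$ have $L^2$ norm at most $C_x$.}
\end{equation}

\subsection{The final step}

Split the first $k$ moves according to the length of the initial run of
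updates of the same type:
\[
P^k=r^kP_1^k+(1-r)^kP_2^k+\sum_{l=1}^{k-1}
\Big[r^l(1-r)\,P_1^{\,l}P_2+(1-r)^lr\,P_2^{\,l}P_1\Big]P^{k-l-1}\;.
\]
The weights add up to one. Put $t=\max\{r,1-r,\rho\}<1$. Applying
\eqref{eq:gap} and \eqref{eq:warm} to each term of the sum gives
\[
\|P^k(x,\cdot)-\Pi\|_{\TV}
\le2t^k+\sum_{l=1}^{k-1}2t^{l+1}\,C_x\,t^{k-l-1}
\le2(1+kC_x)\,t^k\;.
\]
As $kt^{k/2}$ is bounded in $k$, Proposition~\ref{prop:main} holds with
$\gamma=\sqrt t$. \qed

\begin{remark}
The argument also applies to the three-block Gibbs samplers, whose rates
\citet{AH} left open. Let $\Ex_3=\Ex[\,\cdot\,|\theta,\lambda]$. For a
square integrable $F(\theta,\lambda,\tau)$, apply \eqref{eq:var} to
$f=\Ex_3F$ and use $\|f-\Ex_if\|\le\|F-\Ex_iF\|+\|F-f\|$. The result is
$\Var(F)\le C\sum_{i=1}^3\|F-\Ex_iF\|^2$, so every random scan Gibbs
sampler for \eqref{eq:post} has an $L^2$ spectral gap. A gap for a random
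scan implies one for every deterministic scan \citep{CLM}.
\end{remark}

\appendix
\numberwithin{equation}{section}

\section{Proofs of the lemmas}

\subsection{Proof of Lemma~\ref{lem:poincare}}

We use the following theorem of \citet{Bob}; see \citet{BBCG} for a short
proof. \emph{If a probability measure $\nu$ on a Euclidean space has
density $e^{-V}$, with $V$ convex and possibly taking the value
$+\infty$, then there is a finite $C_\nu$ such that
$\Var_\nu(h)\le C_\nu\int|\nabla h|^2\,d\nu$ for all bounded $C^1$
functions $h$.}

Integrate $\theta$ out of \eqref{eq:post} using \eqref{eq:normal}, and
change variables to $\omega$. The posterior density of $\omega$ is
proportional to $e^{-Q_{\min}/2}\phi$, where
\[
\log\phi=\sum_{i=0}^m\big(s_i\log\lambda_i-b_i\lambda_i\big)
+\sum_{j=1}^p\big((c-\tfrac12)\log\tau_j-d\tau_j\big)
-\tfrac12\log\det\Omega\;.
\]
Both sums are concave in $\omega$. Because $\Delta$ is diagonal, the
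determinant expands in principal minors as
\[
\det\Omega=\sum_{S\subseteq\{1,\dots,N\}}
\det\big((W^TW)_{SS}\big)\;\lambda_0^{\#S}\prod_{l\notin S}\Delta_{ll}\;,
\]
where the empty minor is $1$. The minors are nonnegative, and each
$\Delta_{ll}$ is some $\lambda_0/\tau_j$ or some $\lambda_i$. So
$\det\Omega$ is a nonnegative combination of exponentials of linear
functions of $\omega$, and its logarithm is convex by H\"older's
inequality. Thus $\phi$ is log-concave.

The set $G$ is a half-space in $\omega$, and on it \eqref{eq:normal}
gives $e^{-s_0|y|^2/b_0}\le e^{-Q_{\min}/2}\le1$. Hence $\phi I_G$ is
integrable and normalizes to the density of a log-concave probability
measure $\nu$. On $G$, the ratio of this density to the posterior density
of $\omega$ lies between two positive constants. With
$\kappa=\int h\,d\nu$, we obtain
\[
\Ex\big[(h-\kappa)^2I_G\big]\le C\,\Var_\nu(h)
\le C\int|\nabla h|^2\,d\nu\le C\,\Ex\big[|\nabla h|^2I_G\big]\;.
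\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:gradient}}

Let $\partial$ be the derivative in any one coordinate of $\omega$, with
$\theta$ held fixed. We differentiate
\[
g=\int f(\theta,\lambda')\,\pi_2(\lambda'|\theta,\tau)\,d\lambda'
\qquad\text{and}\qquad
h=\int g(\theta,\tau)\,\pi_1(\theta|\lambda,\tau)\,d\theta
\]
under the integral sign. This is legitimate, and yields continuous
derivatives, because $f$, $g$ and (by \eqref{eq:dg} below) $\partial g$
are bounded, while gamma and normal densities and their parameter
derivatives are dominated by integrable functions, locally uniformly in
the parameters.

The density $\pi_2(\lambda'|\theta,\tau)$ involves $\omega$ only through
$B_0$, and $|\partial B_0|\le B_0$. Its score,
$\partial\log\pi_2=(s_0-B_0\lambda_0')\,\partial B_0/B_0$, therefore has
mean zero and variance at most $s_0$. Since $\partial g$ is the
conditional covariance of $f$ with this score, Cauchy--Schwarz gives
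\begin{equation}\label{eq:dg}
(\partial g)^2\le s_0\,\Var(f|\theta,\tau)\;.
\end{equation}
Next, $\pi_1=e^{-Q/2}/\int e^{-Q/2}\,d\theta$, so
\[
\partial h=\Ex[\partial g|\omega]-\tfrac12\Cov(g,\partial Q|\omega)\;.
\]
The operator $\partial$ multiplies each of the nonnegative terms in
\eqref{eq:Q} by $0$, $1$ or $-1$, so $|\partial Q|\le Q$. A second use of
Cauchy--Schwarz gives
\[
(\partial h)^2\le2\,\Ex\big[(\partial g)^2\big|\omega\big]
+\tfrac12\,\Ex[Q^2|\omega]\,\Var(g|\omega)\;.
\]
Given $\omega$, $Q$ is a $\chi^2_N$ variable plus
$Q_{\min}\le\lambda_0|y|^2$, so $\Ex[Q^2|\omega]\le C$ on $G$. Multiply
by $I_G$, take expectations, and apply \eqref{eq:dg}. Since
$\Ex[\Var(f|\theta,\tau)]=\|f-g\|^2$ and
$\Ex[\Var(g|\omega)]=\|g-h\|^2$, summing over the coordinates of $\omega$
proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:density}}

Let $R\ge0$ be the value of $Q-Q_{\min}$ at $(\theta^*,\lambda,\tau)$.
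By \eqref{eq:Q} and \eqref{eq:normal},
\[
\lambda_0(\beta_j^*)^2/\tau_j\le R+\lambda_0|y|^2\;,\qquad j=1,\dots,p\;.
\]
No $\beta_j^*$ is zero, so every diagonal entry of $\Omega$ is at most
$C_x(1+|\lambda|)(1+R)$. The determinant of a positive definite matrix is
at most the product of its diagonal entries. Hence
\[
\pi_1(\theta^*|\lambda,\tau)\le C_x(1+|\lambda|)^{N/2}(1+R)^{N/2}e^{-R/2}
\le C_x(1+|\lambda|)^{N/2}\;.
\]
For the second bound, the $i$th factor of $\pi_2(\lambda^*|\theta,\tau)$
is $(B_i\lambda_i^*)^{s_i}e^{-B_i\lambda_i^*}/(\lambda_i^*\Gamma(s_i))$,
which is a bounded function of $B_i>0$. \qed

\end{document}
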